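\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremZ}{Theorem Z}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\Res}{Res}

\title{Major arcs and the variance of divisor functions to almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
La Bret\`eche and Fiorilli evaluated the variance of $\tau_k(n)$, $n\le x$, about a major arcs approximation, on average over moduli of size at least $x^{1-\eta/k}$. We evaluate it with a power saving for almost all individual moduli $q\ge x^{3/4+\eps}$, for every $k$. We deduce the conjecture of Keating, Rodgers, Roditty-Gershon and Rudnick for almost all such moduli. The proof combines the recent zero-free half-plane $\Re s>7/8$ with a minor arc estimate based on lattice point counting. We also show that the range available on average for all $k$ is governed by the Lindel\"of abscissa of Dirichlet $L$-functions.
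\end{abstract}

\maketitle

\section{Introduction}

The failure of a real sequence $\{g(n)\}_{n\le x}$ to be equidistributed modulo $q$ is measured by its probabilistic variance
\begin{equation}\label{defW}
\W(g;q):=\sum_{1\le a\le q}\Big(\sum_{\substack{n\le x\\ n\equiv a\bmod q}}g(n)-\frac1{\phi(q/(q,a))}\sum_{\substack{n\le x\\ (n,q)=(a,q)}}g(n)\Big)^2 .
\end{equation}
Let $g=\tau_k$ be the $k$-th divisor function, $k\ge2$, and let $v_k(x;q)$ be the part of \eqref{defW} with $(a,q)=1$. Keating, Rodgers, Roditty-Gershon and Rudnick (see \cite{KRRR,RS}) conjectured that, for $x=q^{c+o(1)}$ and $0<c<k$,
\begin{equation}\label{conj}
v_k(x;q)\sim a_k(q)\gamma_k(c)\,x(\log q)^{k^2-1}.
\end{equation}
Here $a_k(q):=\lim_{s\to1^+}(s-1)^{k^2}\sum_{(n,q)=1}\tau_k(n)^2n^{-s}$ and, with $G$ the Barnes function,
$$\gamma_k(c):=\frac1{k!\,G(k+1)^2}\int_{[0,1]^k}\delta(w_1+\dots+w_k-c)\prod_{i<j}(w_i-w_j)^2\,\d w .$$

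Throughout, $Q:=x/N$ with $N\ge1$, and $q\sim Q$ means $Q/2<q\le Q$. Rodgers and Soundararajan \cite{RS} proved a smoothed form of \eqref{conj} on average over $q$ for $N\le x^{2/(k+2)-\eps}$, and for $N\le x^{1/2-\eps}$ under GRH. With sharp cut-offs and $k\ge3$, Parry \cite{Pa} evaluated a related average for $N\le x^{4/(6k-3)-\eps}$. Lower bounds are due to Harper and Soundararajan \cite{HS}. For individual moduli $q<x$ there are results when $k=2$ \cite{LZ} and when $k-1<c<k$ \cite{Ng}.

Extending an idea of Vaughan \cite{V03}, La Bret\`eche and Fiorilli \cite{BF} replaced the mean in \eqref{defW} by the contribution of the major arcs. With $c_r$ the Ramanujan sum, their approximation can be written
\begin{equation}\label{defF}
F_R(n):=\sum_{r\le R}\frac{A_r(n)c_r(n)}{\phi(r)},\qquad A_r(y):=\Res_{s=1}\ y^{s-1}\sum_{n\ge1}\frac{\tau_k(n)c_r(n)}{n^s}.
\end{equation}
(In their notation $A_r=\sum_j(h_j*\mu)(r)u_j$.) They studied
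$$V_R(x;q):=\sum_{1\le a\le q}\Big(\sum_{\substack{n\le x\\ n\equiv a\bmod q}}\big(\tau_k(n)-F_R(n)\big)\Big)^2,$$
and found its average over $q\sim Q$ for $N\le R\le x^{\eta/k}$, where $\eta>0$ is absolute. Their error term is $O(x(\log x)^{2k-2}(\log R)^{k^2-2k})$ \cite[Theorem 1.2]{BF}.

In the averaged results above that do not assume GRH, the exponent allowed for $N$ tends to $0$ as $k$ grows. We obtain a range independent of $k$, and in that range we remove the average over $q$. We use the following recent theorem, which at present is available as a preprint.

\begin{theoremZ}[{\cite[Theorem 1.1]{OAI}}]
No Dirichlet $L$-function vanishes in $\Re s>7/8$.
\end{theoremZ}

Our main term is a polynomial $\mathcal P_k(X,Y)$ of degree $k^2-1$, defined in Lemma \ref{lemnorm}. For $0\le Y\le X/2$ its leading homogeneous part is $a_k(1)(X-Y)^{k^2-1}\gamma_k(X/(X-Y))$, in agreement with \cite{BF}. From now on $k\ge2$ and $0<\eps<1/10$ are fixed.

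\begin{theorem}[Variance for almost all moduli]\label{thae}
In the range $N\le x^{1/4-\eps}$, $Nx^\eps\le R\le x^{1/2-\eps}$, we have
\begin{equation}\label{estae}
\frac2Q\sum_{q\sim Q}\big|V_R(x;q)-x\mathcal P_k(\log x,\log R)\big|\ll x^{1-\eps/10}.
\end{equation}
If the condition $R\ge Nx^\eps$ is weakened to $R\ge N$, the left hand side is $o(x(\log x)^{k^2-1})$.
\end{theorem}

On average we can take $N$ larger. Put
$$\theta_k:=\min\Big\{\frac5{12},\ \frac14+\frac6{5k}\Big\}.$$

\begin{theorem}[Variance on average]\label{thav}
In the range $N\le x^{\theta_k-\eps}$, $2N\le R\le x^{1/2-\eps}$, we have
\begin{equation}\label{estav}
\frac2Q\sum_{q\sim Q}V_R(x;q)=x\mathcal P_k(\log x,\log R)+O\big(xR^{-1/9}(\log x)^{2k-2}+x^{1-\eps/2}\big).
\end{equation}
If $k\ge3$ and $N\le x^{\min\{5/12,\,3/k\}-\eps}$, then \eqref{estav} can be proved without Theorem Z, with $1/9$ and $\eps/2$ replaced by a positive constant depending on $k$ and $\eps$.
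\end{theorem}

\begin{theorem}[Probabilistic variance]\label{thprob}
Let $c:=\log x/\log Q$ and $\delta_q:=v_k(x;q)-a_k(q)\gamma_k(c)x(\log q)^{k^2-1}$. Then
\begin{align*}
\sum_{q\sim Q}|\delta_q|&=o\big(Qx(\log x)^{k^2-1}\big)&&(x^{3/4+\eps}\le Q\le x),\\
\sum_{q\sim Q}\delta_q&=o\big(Qx(\log x)^{k^2-1}\big)&&(x^{1-\theta_k+\eps}\le Q\le x).
\end{align*}
The same holds with $\W(\tau_k;q)$ and $a_k(1)$ in place of $v_k(x;q)$ and $a_k(q)$.
\end{theorem}

One expects \eqref{estav} for every $k$ in the whole range $2N\le R\le x^{1/2-\eps}$. We do not prove this, and the next theorem identifies an obstruction. Let $\Theta$ be the least number $\sigma\ge1/2$ such that, for every $\eta>0$,
$$L(s,\chi)\ll_\eta \big(r(1+|s|)\big)^\eta\qquad(\Re s\ge\sigma+\eta,\ |s-1|\ge\eta),$$
uniformly over all moduli $r$ and all $\chi\bmod r$. By Littlewood's argument \cite[\S14.2]{Ti}, Theorem~Z gives $\Theta\le7/8$.

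\begin{theorem}[Range of validity]\label{thconv}
Let $0<\theta\le1/2$. Suppose that for infinitely many $k$, and all small $\eps>0$, the left hand side of \eqref{estav} is $O(x^{1+\eps})$ when $N=x^{\theta-\eps}$ and $R=2N$. Then $\Theta\le1-\theta/2$. Conversely, if $\theta\le5/12$ and $\Theta\le1-\theta/2$, then \eqref{estav} holds for every $k$ with $\theta$ in place of $\theta_k$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The exponent $1/4$ in Theorem \ref{thae} corresponds to $\Theta\le7/8$. It cannot be raised for all $k$ unless $\Theta<7/8$, and the whole range would imply $\Theta\le3/4$. The refinements of Theorem Z known to us, such as \cite{Liu}, lower $7/8$ by less than $10^{-3}$.
\item By Theorem \ref{thprob}, \eqref{conj} holds for almost all $q$ when $1\le c<4/3$. For primes, Friedlander and Goldston \cite{FG} reached the same range of moduli under GRH.
\item For every $k\ge3$, both $\theta_k$ and $\min\{5/12,3/k\}$ exceed the exponent $2/(k+2)$ of \cite{RS}, and we use no smoothing. The existence of a full polynomial main term was anticipated in \cite[Section 6]{BF}.
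\item We follow Goldston and Vaughan \cite{GV} in treating the off-diagonal terms by the circle method, and the major arcs are handled by standard zero-density methods. The main new step is Proposition \ref{propkey}. Vinogradov's pointwise bound $x^{4/5+\eps}$ on the minor arcs would only reach $N\le x^{1/5-\eps}$ in Theorem \ref{thae}.
\end{enumerate}
\end{remark}

\section{The major arcs approximation}

In this section we estimate the Fourier transform of $F_R$ and the $2$-norm of $\tau_k-F_R$. To reach reduced residue classes later, we fix a squarefree integer $D$ and put $f(n):=\tau_k(n)1_{(n,D)=1}$. We define $A_r$ and $F_R$ by \eqref{defF} with $f$ in place of $\tau_k$, and set $\Delta_R:=f-F_R$. Only Theorem \ref{thprob} needs $D>1$.

We assume that $x$ is large and $R\le x^{1/2-\eps}$, and write $\LL:=\log x$. Implied constants may depend on $k$, $\eps$ and $D$. The notation $A\la B$ means $A\ll_\eta x^\eta B$ for every $\eta>0$. We use $\sum_b^*$ for a sum over reduced residues modulo $r$, and put
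$$\wh g(\alpha):=\sum_{n\le x}g(n)\e(n\alpha),\quad \|g\|_2^2:=\sum_{n\le x}g(n)^2,\quad \V(g;q):=\sum_{1\le a\le q}\Big(\sum_{\substack{n\le x\\ n\equiv a\bmod q}}g(n)\Big)^2.$$

Let $d,r\le x$, and let $\chi\bmod r$ be induced by the primitive character $\chi^*$. Then
\begin{equation}\label{defZ}
Z_{d,\chi}(s):=\sum_{m\ge1}\frac{f(dm)\chi(m)}{(dm)^s}=d^{-s}L(s,\chi^*)^kG_{d,\chi}(s),
\end{equation}
where $G_{d,\chi}$ is a product of local factors at the primes dividing $drD$, and is $\la1$ for $\Re s\ge1/2$. Since $c_r(n)=\sum_{d\mid(r,n)}d\mu(r/d)$, we see that $A_r(y)$ is a polynomial in $\log y$ of degree less than $k$ with coefficients $\la1$. The same is true of
$$\lambda_d(y):=d\sum_{r\le R,\ d\mid r}\frac{\mu(r/d)A_r(y)}{\phi(r)},$$
and we have
\begin{equation}\label{lambda}
F_R(n)=\sum_{d\mid n}\lambda_d(n),\qquad \sum_{d\le R,\ r\mid d}\frac{\lambda_d(y)}d=1_{r\le R}\frac{A_r(y)}{\phi(r)}.
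\end{equation}
In particular $\Delta_R(n)\la1$ for $n\le x$.

For each $\alpha$ we fix, with $r$ minimal, a representation
\begin{equation}\label{farey}
\alpha=\frac br+\beta,\qquad (b,r)=1,\quad r\le\sqrt x,\quad |\beta|\le\frac1{r\sqrt x},
\end{equation}
and put $H(\alpha):=r(1+x|\beta|)$. Let $\mathfrak M_r$ be the set of $\alpha\bmod 1$ with denominator $r$. If $A,C$ are integers, then $|Ar-Cb|\le r|A-C\alpha|+|C|r|\beta|$. Hence
\begin{equation}\label{unique}
1\le C\le\tfrac13\sqrt x,\quad |A-C\alpha|\le\tfrac13x^{-1/2}\quad\Longrightarrow\quad (A,C)=\ell(b,r)\text{ for some }\ell\in\mathbb N .
\end{equation}
If $r\nmid d$ and $d\le\sqrt x/2$, then $\|d\alpha\|\ge\frac12\|db/r\|$. Therefore
\begin{equation}\label{nonmult}
\sum_{d\le X,\ r\nmid d}\|d\alpha\|^{-1}\la X+r\qquad(X\le\sqrt x/2).
\end{equation}

\begin{lemma}\label{lemmin}
For $X\le x$ we have $\sum_{m\le X}\min\{x/m,\|m\alpha\|^{-1}\}\la x/H(\alpha)+X+\sqrt x$.
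\end{lemma}

\begin{proof}
By \cite[Lemma 2.2]{V97}, the sum is $\la x/r_1+X+r_1$ whenever $|\alpha-b_1/r_1|\le r_1^{-2}$ with $(b_1,r_1)=1$. If $x|\beta|\le1$, take $r_1=r$. Otherwise choose $r_1\le2/(r|\beta|)$ with $|r_1\alpha-b_1|\le r|\beta|/2$. Then $b_1/r_1\ne b/r$, so that $r_1\ge1/(2r|\beta|)$.
\end{proof}

\begin{lemma}\label{lemF}
We have $\wh F_R(\alpha)\la\sum_{d\le R}\min\{x/d,\|d\alpha\|^{-1}\}$. Moreover, for any $b,r,\beta$ as in \eqref{farey},
$$\wh F_R\Big(\frac br+\beta\Big)-1_{r\le R}I_r(\beta)\la R+r,\qquad\text{where}\quad I_r(\beta):=\frac1{\phi(r)}\int_0^xA_r(y)\e(\beta y)\,\d y\la\frac xr .$$
\end{lemma}

\begin{proof}
By \eqref{lambda}, $\wh F_R(\alpha)=\sum_{d\le R}\sum_{m\le x/d}\lambda_d(dm)\e(dm\alpha)$, and partial summation gives the first bound. In the second, the terms with $r\nmid d$ are covered by \eqref{nonmult}. If $r\mid d$, then $d|\beta|\le1/2$, so the inner sum differs from $d^{-1}\int_0^x\lambda_d(y)\e(\beta y)\,\d y$ by $\la1$. Now apply \eqref{lambda}.
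\end{proof}

Accordingly we put $\E_{b,r}(\beta):=\wh f(b/r+\beta)-I_r(\beta)$, so that
\begin{equation}\label{DeltaE}
\wh\Delta_R(b/r+\beta)-\E_{b,r}(\beta)-1_{r>R}I_r(\beta)\la R+r .
\end{equation}

\begin{lemma}\label{lemnorm}
There is a polynomial $\mathcal P_{k,D}(X,Y)$ of degree $k^2-1$ such that, for $R\ge1$ and any $\eta>0$,
\begin{equation}\label{norm}
\|\Delta_R\|_2^2=x\mathcal P_{k,D}(\LL,\log R)+O\big(xR^{-1/9}\LL^{2k-2}+x^\eta(R^2+x^{15/16})\big).
\end{equation}
For $0\le Y\le X/2$ its leading homogeneous part is $a_k(D)(X-Y)^{k^2-1}\gamma_k(X/(X-Y))$. Moreover, if $\rho>0$ is fixed, $0<R'\le R\le x^{2\rho}R'$ and $x\ge x_0(\rho)$, then
\begin{equation}\label{normdiff}
\|F_R-F_{R'}\|_2^2\ll\rho\,x\LL^{k^2-1}.
\end{equation}
We write $\mathcal P_k:=\mathcal P_{k,1}$.
\end{lemma}

\begin{proof}
Let $\Sigma(R):=\sum_{r\le R}\phi(r)^{-1}\int_0^xA_r(y)^2\,\d y$. By \eqref{lambda} and the identity $(d,d')=\sum_{r\mid(d,d')}\phi(r)$,
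$$\|F_R\|_2^2=\sum_{d,d'\le R}\frac1{[d,d']}\int_0^x\lambda_d\lambda_{d'}+O(R^2x^\eta)=\Sigma(R)+O(R^2x^\eta).$$
In the same way $\|F_R-F_{R'}\|_2^2=\Sigma(R)-\Sigma(R')+O(R^2x^\eta)$. Perron's formula, \eqref{defZ} and $\Theta\le7/8$ give
$$\sum_{n\le y}f(n)c_r(n)-\int_0^yA_r\la\sum_{d\mid r}d\,(x/d)^{7/8}\la x^{7/8}r^{1/8}\qquad(y\le x).$$
Hence $\sum_{n\le x}f(n)F_R(n)-\Sigma(R)\la x^{15/16}$ by partial summation. Similarly $\|f\|_2^2=xp(\LL)+O(x^{7/8+\eta})$, where $p$ is a polynomial with leading term $a_k(D)X^{k^2-1}/(k^2-1)!$. It remains to evaluate $\Sigma(R)$.

Let $\chi_0$ be the principal character modulo $D$, and write
$$\sum_{n\ge1}f(n)c_r(n)n^{-1-w}=L(1+w,\chi_0)^kg_r(w).$$
Then $g_r(w)$ is multiplicative in $r$. For $p\mid D$ we have $g_{p^\nu}=\mu(p^\nu)$. For $p\nmid D$ and $|w|\le\delta:=10^{-3}$,
$$g_p(w)=p-1-p(1-p^{-1-w})^k=kp^{-w}-1+O(p^{2\delta-1}),\qquad g_{p^\nu}(w)\ll\tau_k(p^\nu)p^{\nu\delta}.$$
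It follows that
\begin{equation}\label{euler}
\sum_{r\ge1}\frac{g_r(w_1)g_r(w_2)}{\phi(r)r^z}=\frac{\zeta(1+z)\zeta(1+z+w_1+w_2)^{k^2}}{\zeta(1+z+w_1)^k\zeta(1+z+w_2)^k}\,\mathcal H(z,w_1,w_2),
\end{equation}
with $\mathcal H$ holomorphic and bounded for $\Re z\ge-1/4$, $|w_i|\le\delta$. By Theorem Z, $\zeta(s)^{\pm1}\ll(1+|s|)^\eta$ for $\Re s\ge7/8+\delta$, away from the pole. We apply Perron's formula and move to $\Re z=-1/8+3\delta$. This expresses $\sum_{r\le R}g_r(w_1)g_r(w_2)/\phi(r)$, up to $O(R^{-1/9})$, as $1/(2\pi i)$ times the integral of \eqref{euler} against $R^z\,\d z/z$ over $|z|=3\delta$.

Now multiply by $y^{w_1+w_2}L(1+w_1,\chi_0)^kL(1+w_2,\chi_0)^k$, take residues at $w_1=w_2=0$, and integrate over $0<y\le x$. We obtain
$$\Sigma(R)=x\,\mathcal S(\LL,\log R)+O(xR^{-1/9}\LL^{2k-2}),$$
where $\mathcal S$ is a polynomial of degree $k^2-1$ with leading homogeneous part
$$\Big(\frac{\phi(D)}D\Big)^{2k}\mathcal H(0,0,0)\ \Res_{z=0}\ \Res_{w_1=w_2=0}\frac{\exp\big(Yz+X(w_1+w_2)\big)(z+w_1)^k(z+w_2)^k}{z^2w_1^kw_2^k(z+w_1+w_2)^{k^2}}.$$
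We quote two identities. For $p\nmid D$, the proof of \cite[Lemma 6.3]{BF} shows that
$$\sum_{\nu\ge0}\frac{g_{p^\nu}(0)^2}{\phi(p^\nu)}=\Big(1-\frac1p\Big)^{2k-1}\sum_{\nu\ge0}\frac{\tau_k(p^\nu)^2}{p^\nu},$$
so the constant in front of the residue is $a_k(D)$. By \cite[Lemma 6]{RS} (see also \cite[Remark 6.2]{BF}), for $0\le Y\le X/2$ the residue equals
$$\frac{X^{k^2-1}}{(k^2-1)!}-(X-Y)^{k^2-1}\gamma_k\Big(\frac X{X-Y}\Big).$$
This proves \eqref{norm} with $\mathcal P_{k,D}:=p-\mathcal S$. The residue vanishes at $Y=0$ and $2k-2<k^2-1$, so \eqref{normdiff} follows too, including the case $R'<1$.
\end{proof}

\begin{remark}\label{remnoZ}
For $k\ge3$, Theorem Z can be avoided here at the price of exponents depending on $k$. Take the residues in $w_1,w_2$ first. They involve at most $2k-2\le(k-1)^2$ differentiations of the zeta quotient in \eqref{euler}, which has total degree $(k-1)^2$ in $\zeta$. So only nonnegative powers of $\zeta(1+z)$ and its derivatives occur. The convexity bound then gives a power saving in every contour shift above.
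\end{remark}

\section{Mean values on the major arcs}

We now bound $\E_{b,r}$ in mean square. We use the Weyl bound of Petrow and Young \cite{PY}: $L(\frac12+it,\chi)\ll(r(1+|t|))^{1/6+\eta}$ for every $\chi\bmod r$. We also use the following consequences of the density theorem \cite[Theorem 10.4]{IK}, which goes back to Montgomery and Huxley. Let $N(\sigma,V,\chi)$ count the zeros of $L(s,\chi)$ with $\Re s\ge\sigma$ and $|\Im s|\le V$, and put $\kappa(\sigma):=\min\{1,\frac{12}5(1-\sigma)\}$. For $1/2\le\sigma\le1$ and $1\le r,U,V\le x^{11}$,
\begin{align}
\sum_{\chi\bmod r}N(\sigma,V,\chi)&\la(rV)^{\kappa(\sigma)},\label{dens1}\\
\sum_{r\le U}\ \sideset{}{^*}\sum_{\chi\bmod r}N(\sigma,V,\chi)&\la(U^2V)^{\kappa(\sigma)}.\label{dens2}
\end{align}
The star restricts to primitive characters. For $\sigma\ge3/4$, the left hand side of \eqref{dens2} is also
\begin{equation}\label{dens3}
\la(UV)^{1-\lambda(\sigma)},\qquad\text{where}\quad\lambda(\sigma):=\frac{9\sigma-7}{3\sigma-1}.
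\end{equation}

Put $K:=\max\{k,7\}$. We call $\theta\in(0,5/12]$ \emph{admissible} if
$$\psi(\sigma):=(2\sigma-1)\big(1-3\lambda(\sigma)/K\big)\le1-\theta\qquad(19/24\le\sigma\le\Theta).$$

\begin{lemma}\label{lemadm}
The exponents $\theta_k$, $\min\{5/12,3/k\}$ and $\min\{5/12,2-2\Theta\}$ are admissible, as is any smaller positive exponent. For the second this does not depend on Theorem Z.
\end{lemma}

\begin{proof}
The third case is clear, since $\lambda\ge0$ here. With $y=3\sigma-1\le2$ we have $\psi=(2y-1)/3-(6y-11+4/y)/K$. If $K=7$, then $\psi=(26-4y-12/y)/21\le(26-8\sqrt3)/21<7/12$. If $K\ge8$, then $\d\psi/\d y\ge2/3-5/8>0$, while $\psi(7/8)=3/4-63/(52k)$ and $\psi(1)=1-3/k$.
\end{proof}

For primitive $\chi\bmod r$, consider the least $\sigma\ge1/2$ for which $L(s,\chi)\ne0$ in the region $\Re s>\sigma$, $|\Im s-t|\le2\LL^2$. Let $\sigma(\chi,t)$ be the smaller of this number and $\Theta$, and put
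$$W_d(\chi,t):=\min\big\{x^{-1}(x/d)^{2\sigma(\chi,t)},\ d^{-1}(r(1+|t|))^{k/3}\big\}.$$
For any character $\chi$, define a measure on $(0,\infty)$ and its truncated transform by
$$\nu_{d,\chi}:=\sum_{m\ge1}f(dm)\chi(m)\delta_{dm}-\Big(\Res_{s=1}y^{s-1}Z_{d,\chi}(s)\Big)\d y,\qquad\wh\nu_{d,\chi}(\beta):=\int_{(0,x]}\e(\beta y)\,\d\nu_{d,\chi}(y).$$
The next lemma is a variant of the lemmas of Gallagher and of Saffari and Vaughan \cite{SV}.

\begin{lemma}\label{lemtransfer}
Let $d$, the modulus of $\chi$, and $T$ lie in $[1,x]$. Then
$$\int_{|\beta|\le T/x}|\wh\nu_{d,\chi}(\beta)|^2\,\d\beta\la\int_{|t|\le x^{10}}\frac{W_d(\chi^*,t)}{1+|t|/T}\,\d t .$$
For $T=1$ the same bound holds for $|\wh\nu_{d,\chi}(0)|^2/x$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_{d,\chi}$. For $1/2<\sigma<1$, Mellin inversion gives
$$\widetilde\nu(t):=\int y^{-1/2-it}\exp(-y/x)\,\d\nu(y)=\frac1{2\pi i}\int_{(\sigma)}Z_{d,\chi}(s)\Gamma(s-\tfrac12-it)x^{s-1/2-it}\,\d s .$$
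The part with $|\Im s-t|>\LL^2$ is negligible. On the rest of the line $\sigma=\sigma(\chi^*,t)+\eta$ we have $L(s,\chi^*)\la1$. This follows from the definition of $\Theta$, or from Littlewood's argument \cite[\S14.2]{Ti}, which only uses zeros at bounded distance from $s$. If $\sigma(\chi^*,t)>1-2\eta$, we use instead the trivial bound $\widetilde\nu(t)\la x^{1/2}/d$. We may also take $\sigma=1/2+\eta$ and apply the Weyl bound. By \eqref{defZ}, these choices give
\begin{equation}\label{nutilde}
|\widetilde\nu(t)|^2\la W_d(\chi^*,t)\qquad(|t|\le x^{10}).
\end{equation}

Moving $x$ to $\lfloor x\rfloor+1/2$ changes $\wh\nu$ by $\la1/d$, which is harmless as $W_d\ge1/d$. So assume that $x$ is a half-integer. By duality we must bound $\int_{(0,x]}u\,\d\nu$, where $u$ has $L^2$-norm $1$ and spectrum in $[-T/x,T/x]$. Thus $\|u'\|_{L^2}\ll T/x$ and $\|u\|_\infty^2\ll T/x$. Define $\varphi$ by
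$$\varphi(\log y):=y^{1/2}u(y)\exp(y/x)1_{y\le x}.$$
It has $L^2$-norm $O(1)$ and a single jump, of size $O(\sqrt T)$. Elsewhere its derivative has $L^2$-norm $O(T)$. Plancherel's theorem and one integration by parts show that its Fourier transform $\wh\varphi$ satisfies
$$\int_{|t|\le x^{10}}|\wh\varphi(t)|^2(1+|t|/T)\,\d t\ll\LL .$$
Fourier inversion, truncated at height $x^{10}$, recovers $\varphi(w)$ with an error
$$\ll Tx^{-5}+\sqrt T/(1+x^{10}|w-\log x|).$$
Hence
$$\int_{(0,x]}u\,\d\nu=\frac1{2\pi}\int_{|t|\le x^{10}}\wh\varphi(t)\widetilde\nu(t)\,\d t+O(x^{-3}),$$
and we conclude by Cauchy's inequality and \eqref{nutilde}. For the last assertion, run the same argument with $u=x^{-1/2}$ on $(0,x]$.
\end{proof}

Let $J(r,T):=\sum_b^*\int_{|\beta|\le T/x}|\E_{b,r}(\beta)|^2\,\d\beta$. For a prime $p\le x$ put $f_p(m):=f(pm)1_{m\le x/p}$. Finally let $m_r(g):=\phi(r)^{-1}\sum_b^*\wh g(b/r)$.

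\begin{proposition}\label{propmajor}
Let $1\le T\le x$. If $\theta$ is admissible and $U\ll x^\theta$, then
\begin{gather}
\sum_{r\le U}J(r,T)\la UTx^{1-\theta},\label{maj1}\\
\sum_{r\le U}\sideset{}{^*}\sum_b|\E_{b,r}(0)|^2\la Ux^{2-\theta},\qquad\sum_{r\le U}\sideset{}{^*}\sum_b|\wh f_p(b/r)-m_r(f_p)|^2\la\frac{Ux^{2-\theta}}p.\label{maj2}
\end{gather}
Furthermore,
\begin{align}
\sum_{r\le U}J(r,T)&\la x^{99/100}&&(UT\ll x^{2/5}),\label{maj3}\\
J(r,\sqrt x/r)&\la x^{9/10}&&(r\le\sqrt x).\label{maj4}
\end{align}
\end{proposition}

\begin{proof}
We sort $n$ by $d=(n,r)$ and expand in characters. With $\tau(\bar\chi)$ the Gauss sum, we obtain
$$\E_{b,r}(\beta)=\sum_{dr'=r}\frac1{\phi(r')}\sum_{\chi\bmod r'}\tau(\bar\chi)\chi(b)\,\wh\nu_{d,\chi}(\beta).$$
Indeed, the residues attached to the principal characters add up to $A_r(y)/\phi(r)$, because $c_r(n)/\phi(r)=\mu(r')/\phi(r')$. If $\chi$ has conductor $r^*=r'/\ell$, then $|\tau(\bar\chi)|^2\le r^*$. Cauchy's inequality in $d$, orthogonality in $b$ and Lemma \ref{lemtransfer} give
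\begin{equation}\label{Jbound}
J(r,T)\la\sum_{d\ell r^*=r}\frac d\ell\ \sideset{}{^*}\sum_{\chi\bmod r^*}\int_{|t|\le x^{10}}\frac{W_d(\chi,t)}{1+|t|/T}\,\d t .
\end{equation}
We split this into $\la1$ parts. In each part $r^*\sim U^*$ and $\sigma\le\sigma(\chi,t)<\sigma+1/\LL$, and either $|t|\le V=T$ or $|t|\sim V>T$. The weight in $t$ is then $\ll T/V$. The measure of the set of pairs $(\chi,t)$ in one part is bounded by \eqref{dens1}--\eqref{dens3}; for $\sigma=1/2$ these bounds are trivial.

We have $\sum_{d\ell\le U/r^*}1/\ell\ll U/U^*$ and $dW_d\ll\min\{x^{2\sigma-1},(U^*V)^{K/3}\}$. If $\sigma\le19/24$, then by \eqref{dens2} the contribution of one part to $(UT)^{-1}\sum_{r\le U}J(r,T)$ is
$$\la x^{2\sigma-1}\frac{(U^{*2}V)^{\kappa(\sigma)}}{U^*V}\le x^{2\sigma-1}(U^*)^{\frac{24}5(1-\sigma)-1}\ll x^{1-\theta}.$$
Here we used $\kappa\le1$, $U^*\ll x^\theta$ and $\theta\le5/12$. If $19/24<\sigma\le\Theta$, then by \eqref{dens3} the contribution is
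$$\la(U^*V)^{-\lambda(\sigma)}\min\{x^{2\sigma-1},(U^*V)^{K/3}\}\le x^{\psi(\sigma)}\le x^{1-\theta}.$$
This proves \eqref{maj1}. The first bound in \eqref{maj2} follows in the same way from the last assertion of Lemma \ref{lemtransfer}. For the second, $\wh f_p(b/r)-m_r(f_p)$ has the expansion above with $\wh\nu_{pd,\chi}(0)$ in place of $\wh\nu_{d,\chi}(\beta)$ and with the principal characters omitted. The terms with $pd>x$ vanish, and $W_{pd}\le W_d/p$.

For \eqref{maj3} we use $dW_d\ll(x/d)^{2\sigma-1}$ and
$$\sum_{d\ell\le U/r^*}\frac{d^{1-2\sigma}}\ell\la(U/U^*)^{2-2\sigma}\ll(U/U^*)^{2\kappa(\sigma)}.$$
By \eqref{dens2}, one part contributes $\la x^{2\sigma-1}(U^2T)^{\kappa(\sigma)}\ll x^{1-\frac2{25}(1-\sigma)}$. In \eqref{maj4}, by \eqref{dens1}, one part contributes $\la x^{2\sigma-1}(rT)^{\kappa(\sigma)}\le x^{1-\frac45(1-\sigma)}$. Both bounds follow, since $\sigma\le7/8$.
\end{proof}

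\section{Variance on average}

We prove Theorems \ref{thav} and \ref{thconv}. If $q\sim Q$ and $m-n=sq$ with $n<m\le x$, then $s<2N$. Hence
\begin{equation}\label{offdiag}
\V(g;q)=\|g\|_2^2+2\Re\int_0^1|\wh g(\alpha)|^2u_\alpha(q)\,\d\alpha,\qquad u_\alpha(q):=\sum_{s\le2N}\e(sq\alpha).
\end{equation}

\begin{proposition}\label{propav}
Let $\theta$ be admissible, and fix a residue class $q_0\bmod P$. If $N\le x^{\theta-\eps}$ and $R\ge2PN$, then
$$\sum_{q\sim Q,\ q\equiv q_0\bmod P}\big(\V(\Delta_R;q)-\|\Delta_R\|_2^2\big)\la x^{2-\theta}.$$
\end{proposition}

\begin{proof}
We sum over $q$ first, and use \eqref{nonmult} for the terms with $r\nmid s$. This gives
$$\sum_qu_\alpha(q)\ll\sum_{s\le2PN}\min\{Q,\|s\alpha\|^{-1}\}\la\sqrt x+1_{r\le2PN}\frac x{H(\alpha)}.$$
The term $\sqrt x$ contributes $\la x^{3/2}$, by Parseval's identity. If $r\le2PN\le R$, then $\wh\Delta_R(\alpha)-\E_{b,r}(\beta)\la\sqrt x$ by \eqref{DeltaE}. As $\int_0^1\d\alpha/H(\alpha)\la x^{-1/2}$, this error also contributes $\la x^{3/2}$. Finally, split $\int|\E_{b,r}(\beta)|^2x/H(\alpha)\,\d\alpha$ according to $r\sim U$ and $1+x|\beta|\sim T$. By \eqref{maj1} each part is $\la x^{2-\theta}$.
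\end{proof}

\begin{proof}[Proof of Theorem \ref{thav}]
Take $D=P=1$, and combine Proposition \ref{propav} with Lemmas \ref{lemnorm} and \ref{lemadm}. For the last assertion use Remark \ref{remnoZ}, noting that the proof of \eqref{maj1} does not use Theorem Z.
\end{proof}

By orthogonality,
\begin{equation}\label{parseval}
\V(g;q)=\frac1q\sum_{r\mid q}\sideset{}{^*}\sum_b|\wh g(b/r)|^2,\qquad\W(g;q)=\frac1q\sum_{r\mid q}\sideset{}{^*}\sum_b|\wh g(b/r)-m_r(g)|^2 .
\end{equation}
The second formula holds because the functions of $(a,q)$ are spanned by the $c_r(a)$ with $r\mid q$. Note also that $\sum_{q\sim Q,\ r\mid q}1/q\asymp1/r$ for $r\le Q$.

\begin{proof}[Proof of Theorem \ref{thconv}]
The converse part is proved like Theorem \ref{thav}, using the third exponent in Lemma \ref{lemadm}. For the first part, the hypothesis and \eqref{parseval} give
$$\sideset{}{^*}\sum_b|\wh\Delta_R(b/r)|^2\ll rx^{2-\theta+2\eps}\qquad(r\le\sqrt x).$$
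Let $\chi$ be primitive modulo $r>1$. Then $\tau(\bar\chi)\sum_{n\le x}\tau_k(n)\chi(n)=\sum_b^*\bar\chi(b)\wh f(b/r)$, and the main term in Lemma \ref{lemF} does not depend on $b$. Hence
$$\sum_{n\le x}\tau_k(n)\chi(n)\ll rx^{1-\theta/2+\eps}.$$
This bound is trivial for $r>\sqrt x$, so it holds for all $r>1$ and all $x$. It also holds for $r=1$ once $\int_0^xA_1$ is subtracted. By partial summation, $L(s,\chi)^k\ll_k r(1+|s|)$ for $\Re s\ge1-\theta/2+2\eps$, away from $s=1$. Taking $k$-th roots, with $k$ arbitrarily large, gives $\Theta\le1-\theta/2$.
\end{proof}

\section{Variance for almost all moduli}

In this section $N\le x^{1/4-\eps}$ and $R\ge Nx^\eps$. The following estimate and Lemma \ref{lemnorm} give \eqref{estae}.

\begin{proposition}\label{propae}
We have $\sum_{q\sim Q}\big|\V(\Delta_R;q)-\|\Delta_R\|_2^2\big|\la Q(x^{1-\eps/2}+x^{99/100})$.
\end{proposition}

Let $\mathcal B$ be the set of $\alpha\bmod1$ with $|\wh\Delta_R(\alpha)|>Qx^{-\eps/2}$. This threshold is at least $x^{\eps/2}\max\{x^{3/4},x/R\}$. So by \eqref{DeltaE},
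\begin{equation}\label{onB}
|\wh\Delta_R(\alpha)|\le2|\E_{b,r}(\beta)|\qquad(\alpha\in\mathcal B).
\end{equation}
Let $\mathfrak m:=\{\alpha\in\mathcal B:H(\alpha)>x^{2/5}\}$, and let $\varpi$ be the measure $|\wh\Delta_R(\alpha)|^21_{\mathfrak m}(\alpha)\,\d\alpha$. Its total mass is $\la x$. By \eqref{onB} and \eqref{maj4},
\begin{equation}\label{onemod}
\varpi(\mathfrak M_r)\la x^{9/10}\qquad(r\le\sqrt x).
\end{equation}

\begin{proposition}\label{propkey}
For $\alpha\in\mathfrak m$ and $1\le S_0\le2N$ we have
$$\int\#\big\{s,s'\sim S_0:\ \|s\alpha-s'\alpha'\|\le1/Q\big\}\,\d\varpi(\alpha')\la x^{1-\eps}.$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propae}]
By \eqref{offdiag} we must bound $\int_0^1|\wh\Delta_R|^2G$, where $G(\alpha):=\sum_{q\sim Q}\xi_qu_\alpha(q)$ and $|\xi_q|\le1$. Since $\int_0^1|G|^2\le\sum_{n\le2x}\tau_2(n)^2\la x$, Cauchy's inequality shows that the complement of $\mathcal B$ contributes $\la Qx^{1-\eps/2}$.

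Lemma \ref{lemmin} gives $G(\alpha)\la x/H(\alpha)+Q$. On $\mathcal B\setminus\mathfrak m$ we use \eqref{onB} and split dyadically as before. The part with $H(\alpha)\le x^{1/4}$ is $\la x^{7/4}\le Qx^{1-\eps}$, by \eqref{maj1} with $\theta=1/4$. The remaining part is $\la Qx^{99/100}$, by \eqref{maj3}.

On $\mathfrak m$ we split the sum defining $u_\alpha(q)$ into ranges $s\sim S_0$. Take an integrable $\Phi\ge1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. Poisson summation and Proposition \ref{propkey} give
\begin{align*}
\sum_{q\in\mathbb Z}\Phi\Big(\frac qQ\Big)\Big|\int\sum_{s\sim S_0}\e(sq\alpha)\,\d\varpi(\alpha)\Big|^2&\ll Q\iint\#\big\{s,s'\sim S_0:\|s\alpha-s'\alpha'\|\le1/Q\big\}\,\d\varpi(\alpha)\,\d\varpi(\alpha')\\
&\la Qx^{2-\eps}.
\end{align*}
By Cauchy's inequality in $q$, the set $\mathfrak m$ contributes $\la Qx^{1-\eps/2}$.
\end{proof}

The proof of Proposition \ref{propkey} rests on the following count.

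\begin{lemma}\label{lemlattice}
Let $\alpha,\gamma\in\mathbb R$, $U,V\ge1$ and $\omega>0$. Let $\mathcal N$ be the number of primitive $(u,v,w)\in\mathbb Z^3$ with
$$|u|\le U,\qquad|v|\le V,\qquad|u\alpha+w-v\gamma|\le\omega .$$
Then either $\mathcal N\ll1+UV\omega$, or all these vectors satisfy one relation $Au+Bv+Cw=0$ with integer coefficients such that
$$1\le C\ll UV/\mathcal N,\qquad|A-C\alpha|\ll V\omega/\mathcal N .$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
By Blichfeldt's inequality, if a symmetric convex body in $\mathbb R^n$ contains $n$ independent points of a lattice, then its number of lattice points is $O_n(\text{volume}/\text{covolume})$. So if our vectors span $\mathbb R^3$, then $\mathcal N\ll UV\omega$. If they lie on a line, then $\mathcal N\le2$.

Otherwise they span a plane, with primitive normal $(A,B,C)$ and $C\ge0$. Use the coordinates $u$, $v$ and $z=u\alpha+w-v\gamma$. A basis of the integer points of the plane then has cross product $\pm(A-C\alpha,B+C\gamma,C)$. The entries of this vector are, up to sign, the covolumes of the projections onto the three coordinate planes. Hence
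$$\mathcal N|A-C\alpha|\ll V\omega,\qquad\mathcal N|B+C\gamma|\ll U\omega,\qquad\mathcal NC\ll UV .$$
If $C=0$, then one of $A,B$ is a nonzero integer, and so $\mathcal N\ll UV\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}]
Write $\alpha=b/r+\beta$ and $H=H(\alpha)>x^{2/5}$. A pair counted in the proposition gives an integer $j$ with $|s\alpha+j-s'\alpha'|\le1/Q$. Divide $(s,s',j)$ by its greatest common divisor. We obtain a primitive triple with $s'\sim S$ and $1\le s\le2S$, where $S=S_0/h\ge1$ and $h$ is a power of $2$. The common divisor lies between $h/2$ and $2h$. So each primitive triple arises $O(h)$ times, and satisfies
\begin{equation}\label{arc}
|s\alpha+j-s'\alpha'|\le\omega:=\frac2{hQ}.
\end{equation}
Let $\mathcal I(s,s',j)\subset\mathbb R/\mathbb Z$ be the arc of $\alpha'$ defined by \eqref{arc}. It depends only on $j\bmod s'$. It suffices to show, for each $h$, that
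\begin{equation}\label{goal}
\sum_{(s,s',j)}\varpi\big(\mathcal I(s,s',j)\big)\la x^{1-\eps}/h,
\end{equation}
where the sum is over primitive triples with $1\le s\le2S$, $s'\sim S$ and $j\bmod s'$.

Put $Z:=hx^\eps$. Since $S\le2N/h$ and $N\le x^{1/4-\eps}$, we have
\begin{equation}\label{sizes}
ZS^2\ll x^{1/2-\eps}/h,\qquad ZS\omega\ll x^{-1/2-\eps}/h,\qquad ZS\ll x^{1/4}.
\end{equation}
For each triple let $\ell$ be the least positive integer with $s'\mid\ell(bs+rj)$. We call the triple \emph{resonant} if
\begin{equation}\label{reson}
r\ell\le C_0ZS^2\qquad\text{and}\qquad r\ell|\beta|\le C_0ZS\omega,
\end{equation}
where $C_0$ is a sufficiently large absolute constant.

\smallskip
\emph{Resonant triples.} Put $L:=x^{1/10-\eps}/h$. From \eqref{sizes} and \eqref{reson} we get $H\ell\ll x^{1/2-\eps}/h$, so $\ell\ll L$. If $\alpha'\in\mathcal I(s,s',j)$, then
$$r\ell\alpha'\equiv\frac{\ell(bs+rj)}{s'}+O\Big(r\ell|\beta|+\frac{r\ell\omega}S\Big)\pmod 1,$$
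and so $\|r\ell\alpha'\|\ll ZS\omega$. We apply \eqref{unique} to $\alpha'$, and find that $\alpha'\in\mathfrak M_{r'}$ for some $r'\mid r\ell$. By \eqref{onemod}, the union of the resonant arcs with a given $\ell$ has $\varpi$-measure $\la x^{9/10}$.

Next we bound the number of these arcs that contain a given $\alpha'$. Apply Lemma \ref{lemlattice} with $\gamma=\alpha'$, $U=2S$ and $V=S$, so that $UV\omega\ll1$. Unless $\mathcal N\ll1$, we obtain a relation, and $(A,C)=\ell_1(b,r)$ by \eqref{unique}. The relation reads $\ell_1(bs+rj)=-Bs'$, so $\ell\le\ell_1$. Thus
$$H\ell\le C+x|A-C\alpha|\ll\frac{S^2+xS\omega}{\mathcal N}\ll\frac{x^{1/2-\eps}}{h\mathcal N}.$$
In either case $\alpha'$ lies in $O(1+L/\ell)$ of these arcs. The resonant triples therefore contribute
$$\la\sum_{\ell\ll L}(1+L/\ell)\,x^{9/10}\la x^{1-\eps}/h .$$

\smallskip
\emph{A bilinear decomposition.} Put $Y:=x^{1/4}$, and write $\wh f(\alpha')$ as a sum over tuples $(n_1,\dots,n_k)$ of integers coprime to $D$ with $n_1\cdots n_k\le x$. Group the tuples having some $n_i>Y$ according to the first such $i$, and sum over that variable first. These tuples contribute
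$$\la\sum_{m\le Dx/Y}\min\{x/m,\|m\alpha'\|^{-1}\},$$
which is $\la x^{3/4}$ for $\alpha'\in\mathfrak m$, by Lemma \ref{lemmin}. By Lemmas \ref{lemmin} and \ref{lemF} we also have $\wh F_R(\alpha')\la x^{3/5}$ there.

Now fix $s'$ and consider the tuples with all $n_i\le Y$. Put $\pi_i:=n_1\cdots n_i$. As $i$ increases by one, the quotient $\pi_i/(\pi_i,s')$ grows by a factor at most $Y$. If it never exceeds $Z$, then $\pi_k\le ZS$, and such tuples contribute $\la x^{1/4}$. Otherwise, stop at the first $i$ for which it exceeds $Z$. Then
$$\pi_i=em,\qquad e=(\pi_i,s'),\qquad Z<m\le ZY,\qquad(m,s'/e)=1 .$$
The stopping rule does not involve $n_{i+1},\dots,n_k$. Let $b_i(l)\la1$ count the factorizations $l=n_{i+1}\cdots n_k$ into integers at most $Y$ and coprime to $D$. For dyadic $E$ and $M$ put
$$B(\gamma)=B_{i,E,M}(\gamma):=\max_{y\le4x/(EM)}\Big|\sum_{l\le y}b_i(l)\e(l\gamma)\Big| .$$
The Rademacher--Menshov inequality gives $\int_0^1B^2\la x/(EM)$.

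On $\mathfrak m$ we have $|\wh\Delta_R|>x^{3/4+\eps/2}$, so all the terms discarded above are negligible in comparison. By Cauchy's inequality, for $\alpha'\in\mathfrak m$,
\begin{equation}\label{typeII}
|\wh\Delta_R(\alpha')|^2\la\sum_{i,E,M}M\sum_{\substack{e\sim E\\ e\mid s'}}\ \sum_{\substack{m\sim M\\ (m,s'/e)=1}}B(em\alpha')^2,
\end{equation}
where $E\le2S$ and $Z\le M\le2ZY$.

\smallskip
\emph{Non-resonant triples.} Fix $i,E,M$ and write $s'=ev$. The substitution $\gamma=em\alpha'$ gives
$$\int_{\mathcal I(s,s',j)}B(em\alpha')^2\,\d\alpha'=\frac1{em}\int_0^1B(\gamma)^2\,\#\big\{w\equiv mj\bmod v:\ |ms\alpha+w-v\gamma|\le m\omega\big\}\,\d\gamma .$$
The vector $(u,v,w):=(ms,v,w)$ is primitive. Indeed, a prime dividing all three entries does not divide $m$, so it would divide $s$, $s'$ and $j$.

Given this vector and $e$, there are $\la1$ choices of $(m,s)$. Then $j\bmod v$ is determined, which leaves at most $e$ choices of $j\bmod s'$. We sum over $e\sim E$ and recall the factor $M$ in \eqref{typeII}. The contribution of $i,E,M$ to the non-resonant part of \eqref{goal} is then
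\begin{equation}\label{contrib}
\la E\int_0^1B(\gamma)^2\mathcal N'(\gamma)\,\d\gamma\la\frac xM\sup_\gamma\mathcal N'(\gamma).
\end{equation}
Here $\mathcal N'(\gamma)$ counts the primitive vectors with
$$|u|\le2MS,\qquad|v|\le2S/E,\qquad|u\alpha+w-v\gamma|\le M\omega$$
that arise from a non-resonant triple.

We claim that $\mathcal N'(\gamma)\ll M/Z+M^2S^2\omega$. If not, then Lemma \ref{lemlattice} provides a relation with
$$1\le C\ll ZS^2/E,\qquad|A-C\alpha|\ll ZS\omega/E .$$
By \eqref{sizes} and \eqref{unique} we have $(A,C)=\ell_1(b,r)$, so $v\mid\ell_1(bu+rw)$ for every vector counted. But $bu+rw\equiv m(bs+rj)\bmod v$ and $(m,v)=1$. Hence $s'\mid e\ell_1(bs+rj)$, and $\ell\le E\ell_1$. It follows that
$$r\ell\le EC\ll ZS^2,\qquad r\ell|\beta|\le E|A-C\alpha|\ll ZS\omega .$$
As $C_0$ is large, the triple is resonant. This contradiction proves the claim.

Finally, $M\le2hx^{1/4+\eps}$ and $S^2\omega\ll N^3/(h^3x)$. Thus \eqref{contrib} is
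$$\la\frac xZ+xMS^2\omega\ll\frac{x^{1-\eps}}h+\frac{x^{1/4+\eps}N^3}{h^2}\ll\frac{x^{1-\eps}}h .$$
This proves \eqref{goal}.
\end{proof}

\section{Probabilistic variance of the divisor function}

It remains to treat $R$ close to $N$, and to pass from $\V$ to $\W$ and $v_k$. Let $\theta$ be $1/4$ or $\theta_k$, and let $N\le x^{\theta-\eps}$. Fix $0<\rho<\eps/10$ and put
$$R_1:=Nx^{-\rho},\qquad R_2:=Nx^\rho,\qquad\mathcal X:=Qx\LL^{k^2-1}.$$
We take $x$ large in terms of $\rho$. The constants in bounds of the form $O(\rho\mathcal X)$ and $O(\rho^{1/2}\mathcal X)$ will not depend on $\rho$.

By \eqref{parseval}, $\V^{1/2}$ and $\W^{1/2}$ are seminorms in $g$. When either $\V$ or $\W$ is summed over $q\sim Q$, each denominator $r\le Q$ receives a weight $O(1/r)$. The large sieve, applied on dyadic ranges, gives
\begin{equation}\label{ls}
\sum_{N<r\le Q}\frac1r\sideset{}{^*}\sum_b|\wh g(b/r)|^2\ll\Big(\frac xN+Q\Big)\|g\|_2^2\ll Q\|g\|_2^2 .
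\end{equation}
By Proposition \ref{propav} and Lemma \ref{lemnorm}, $\sum_{q\sim Q}\V(\Delta_{R_2};q)\ll\mathcal X$.

\begin{proof}[End of the proof of Theorem \ref{thae}]
If $R\ge R_2$, apply \eqref{estae} with $\rho$ in place of $\eps$. Suppose that $N\le R<R_2$. For $r\le N$, Lemma \ref{lemF} gives $\wh F_{R_2}(b/r)-\wh F_R(b/r)\la R_2$. Together with \eqref{ls} and \eqref{normdiff}, this yields $\sum_{q\sim Q}\V(F_{R_2}-F_R;q)\ll\rho\mathcal X$. The triangle and Cauchy inequalities then give
$$\sum_{q\sim Q}|\V(\Delta_R;q)-\V(\Delta_{R_2};q)|\ll\rho^{1/2}\mathcal X .$$
Replacing $R$ by $R_2$ changes $\mathcal P_k(\LL,\log R)$ by $O(\rho\LL^{k^2-1})$. We apply \eqref{estae} to $R_2$ and let $\rho\to0$.
\end{proof}

\begin{lemma}\label{lemWV}
We have $\sum_{q\sim Q}|\W(f;q)-\V(\Delta_{R_2};q)|\ll\rho^{1/2}\mathcal X$.
\end{lemma}

\begin{proof}
By \eqref{parseval},
$$0\le\sum_{q\sim Q}\big(\V(\Delta_{R_2};q)-\W(\Delta_{R_2};q)\big)\ll\sum_{r\le Q}\frac{\phi(r)}r|m_r(\Delta_{R_2})|^2 .$$
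The terms with $r\le R_2$ contribute $\la x^{2-\theta}+R_2^3$, by \eqref{DeltaE} and \eqref{maj2}. For $r>R_2$ we use $m_r(\Delta_{R_2})\la\phi(r)^{-1}\sum_{n\le x}(n,r)\la x/r$, and obtain $\la x^2/R_2$. The total is $o(\mathcal X)$.

By the triangle and Cauchy inequalities, it now suffices to prove that $\sum_{q\sim Q}\W(F_{R_2};q)\ll\rho\mathcal X$. The denominators $r\le N$ contribute $\la NR_2^2$, because the main term in Lemma \ref{lemF} does not depend on $b$. For $r>N$ we write $F_{R_2}=(F_{R_2}-F_{R_1})+F_{R_1}$. The first piece contributes $O(\rho\mathcal X)$, by \eqref{ls} and \eqref{normdiff}.

For the second piece, the points $db/r$ with $0\le d\le R_1$ are spaced modulo $1$ by at least $\min_{1\le d\le R_1}\|db/r\|>0$. So by Lemma \ref{lemF},
$$\sideset{}{^*}\sum_b|\wh F_{R_1}(b/r)|^2\la\sideset{}{^*}\sum_b\max_{1\le d\le R_1}\|db/r\|^{-2}\le\sum_{d\le R_1}\sideset{}{^*}\sum_b\|db/r\|^{-2}\ll R_1r^2 .$$
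This piece therefore contributes $\la R_1Q^2=Qx^{1-\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thprob}]
Put
$$\delta_{q,D}:=\W(f;q)-a_k(D)\gamma_k(c)x(\log q)^{k^2-1}.$$
Combine Lemmas \ref{lemWV} and \ref{lemnorm} with Proposition \ref{propae} or Proposition \ref{propav}, and let $\rho\to0$. In the first range of the theorem we get $\sum_{q\sim Q}|\delta_{q,D}|=o(\mathcal X)$. In the second, the sum of $\delta_{q,D}$ over the $q\sim Q$ in any fixed residue class is $o(\mathcal X)$. The case $D=1$ gives the statement about $\W(\tau_k;q)$.

Now fix a large $z$, put $P:=\prod_{p\le z}p$, and sort the moduli according to $D=(q,P)$. For such $q$, the quantity $\W(f;q)$ is the part of $\W(\tau_k;q)$ with $(a,D)=1$. For $p\mid q$, the part of $\W(\tau_k;q)$ with $p\mid a$ is $\W(t_p;q/p)$, where $t_p(m):=\tau_k(pm)1_{m\le x/p}$. Hence
$$0\le\W(f;q)-v_k(x;q)\le\sum_{p\mid q,\ p>z}\W(t_p;q/p).$$
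We have $\|t_p\|_2^2\ll x\LL^{k^2-1}/p$, since $\tau_k(pm)\le k\tau_k(m)$. We use the large sieve with length $x/p$ for the denominators $N<r\le Q/p$, and \eqref{maj2} with $D=1$ for $r\le N$. This gives
$$\sum_{z<p\le Q}\ \sum_{q'\sim Q/p}\W(t_p;q')\ll\sum_{z<p\le Q}\Big(\frac{\mathcal X}{p^2}+\frac{x^{2-\theta+\eps/2}}p\Big)\ll\frac{\mathcal X}z+o(\mathcal X),$$
with a constant independent of $z$. Finally, $0\le a_k(D)-a_k(q)\ll\sum_{p\mid q,\,p>z}1/p$, and the average of this over $q\sim Q$ is $O(1/z)$. Therefore
$$\sum_{q\sim Q}|\delta_q-\delta_{q,(q,P)}|\ll\mathcal X/z+o(\mathcal X).$$
Letting $x\to\infty$ and then $z\to\infty$ completes the proof.
\end{proof}

\end{document}
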